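\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks[1]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Resonant and global bifurcation of doubly periodic\\ internal gravity-capillary waves}
\author{Claude}
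\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study doubly periodic travelling waves on the interface between two irrotational fluids of finite depth, with gravity and interfacial tension. Nilsson constructed small waves of this kind, with prescribed velocity and prescribed directions of periodicity, under a nonresonance condition. We remove that condition in the whole parameter range of his theorem. Outside that range we show that only one type of three-wave resonance can prevent bifurcation from a pair of simple roots of the dispersion relation, and we give examples in which it does. When the periods are fixed and the velocity is free there is no obstruction, and the bifurcation is global. For all physical parameters and every lattice we find continua of genuinely three-dimensional waves along which the slope or the fluid velocity is unbounded, or the interface approaches a wall. No condition on the kernel is needed, and there is no closed-loop alternative. The proofs combine an index for torus-equivariant vector fields with a description of the resonances that the dispersion relation permits.
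\end{abstract}

\section{Introduction}

\subsection{Internal waves}
Two inviscid fluids of constant density lie between horizontal walls, the lighter one on top, and move irrotationally. We use the dimensionless variables of \cite{N}. The horizontal position is $\bx=(X,Z)$, the symbol $\nabla$ denotes the gradient in $\bx$, and the fluids occupy
\[
\Omega_1=\{\eta(\bx)<Y<1\},\qquad \Omega_2=\{-h<Y<\eta(\bx)\}.
\]
The parameters are the depth ratio $h>0$, the density ratio $\rho\in(0,1)$ and the coefficients $\alpha,\beta>0$ of gravity and interfacial tension. A wave travelling with velocity $c\in\R^2$ is described by potentials $\phi_1,\phi_2$, with relative velocities $\bq_j=(\nabla\phi_j-c,\phi_{jY})$, such that
\begin{align}
&\nabla^2\phi_j+\phi_{jYY}=0&&\text{in }\Omega_j,\label{e1}\\
&\phi_{jY}=0&&\text{on the walls},\label{e2}\\
&\phi_{jY}=(\nabla\phi_j-c)\cdot\nabla\eta&&\text{on }Y=\eta,\label{e3}\\
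&\alpha\eta-\beta\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}+\frac{|\bq_2|^2-|c|^2}{2}-\rho\,\frac{|\bq_1|^2-|c|^2}{2}=0&&\text{on }Y=\eta.\label{e4}
\end{align}
In \cite{N} the velocity is $c=(1,0)$.

Take two linearly independent wave vectors
\[
k_1=\kappa_0(\cos\theta_1,\sin\theta_1),\qquad k_2=\nu_0(\cos\theta_2,\sin\theta_2),\qquad \kappa_0,\nu_0>0,
\]
and put $\Lambda=\Z k_1+\Z k_2$. A wave \emph{has lattice} $\Lambda$ if $\eta,\phi_1,\phi_2$ are Fourier series in $e^{\ii k\cdot\bx}$, $k\in\Lambda$. It then has period $2\pi/\kappa_0$ in $x=X\cos\theta_1+Z\sin\theta_1$ and period $2\pi/\nu_0$ in $z=X\cos\theta_2+Z\sin\theta_2$. The wave is \emph{genuinely three-dimensional} if $\eta$ is not constant along any direction.

A vector $k\ne0$ is called \emph{resonant} if it satisfies the dispersion relation
\begin{equation}\label{disp}
|c\cdot k|=\omega(|k|),\qquad \omega(r)=r\sqrt{\frac{\alpha+\beta r^2}{m(r)}},\qquad m(r)=\rho r\coth r+r\coth(hr).
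\end{equation}
We shall take $k_1$ and $k_2$ to be resonant. The usual \emph{nonresonance condition} requires that $\Lambda$ contain no resonant vectors other than $\pm k_1,\pm k_2$.

\subsection{Previous work on three-dimensional surface waves}
Small doubly periodic gravity-capillary waves were first constructed by Reeder and Shinbrot \cite{RS}, for symmetric lattices under a nonresonance condition. Spatial dynamics was brought to the subject by Groves and Mielke \cite{GM} and Groves and Haragus \cite{GH}. Craig and Nicholls \cite{CN} treated arbitrary lattices and allowed resonances. They fix the lattice, let $c$ vary and prescribe a small momentum that is not parallel to any resonant vector. Barbieri, Berti and Mazzucchelli \cite{BBM} have sharpened their multiplicity result and extended it to momenta parallel to a resonant vector. These results are local. They also use the fact that the resonant vectors with $c\cdot k>0$ lie in a half-plane. When $c$ is fixed and the periods vary, the corresponding definiteness can fail.

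The first global result is due to Hilder, To and Wahl\'en \cite{HTW}, and covers Beltrami flows as well as irrotational ones. It assumes that the kernel is generated by exactly two wave vectors. It gives branches which are unbounded, approach the bed, or form closed loops.

\subsection{Previous work on three-dimensional internal waves}
Nilsson \cite[Section 6, Theorem 5]{N} fixes $c=(1,0)$ and the angles $\theta_1,\theta_2$, and supposes that
\begin{equation}\label{range}
\alpha<\Bigl(\rho+\frac1h\Bigr)\min(\cos^2\theta_1,\cos^2\theta_2).
\end{equation}
The dispersion relation then determines $\kappa_0$ and $\nu_0$. Under the nonresonance condition, which is a standing assumption of that section, he obtains a two-parameter family of small genuinely three-dimensional waves with periods close to $2\pi/\kappa_0$ and $2\pi/\nu_0$. He remarks that the argument extends to other parameter regions in the absence of resonances. Seth \cite{S} constructed small doubly periodic waves in several layers of Beltrami flow, again from a kernel generated by two wave vectors. We know of no resonant or global existence result for three-dimensional internal waves.

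\subsection{Outline of paper}
In section \ref{form} we reduce \eqref{e1}--\eqref{e4} to a variational equation for $\eta$. Section \ref{spec} concerns the dispersion relation. Its main point is that $k$, $l$, $k+l$ and $k-l$ are never all resonant when $k,l$ are independent. In section \ref{index} we recall an index for vector fields with torus symmetry and compute it for a model field. The three main results follow.

\begin{itemize}
\item In section \ref{local} the velocity and the angles are prescribed, as in \cite{N}. Theorem \ref{thmA} states that genuinely three-dimensional waves bifurcate from any pair of simple roots $\kappa_0,\nu_0$, unless one of $k_1\pm k_2$ is resonant and satisfies two sign conditions. This exception never arises under \eqref{range}, so there the nonresonance condition can be dropped altogether.
\item In section \ref{triad} we show that the exception is real. For certain parameters outside \eqref{range}, no small solution with nearby periods is genuinely three-dimensional (Theorem \ref{thmB}).
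\item In section \ref{global} the lattice is fixed and $c$ varies. For all $\alpha,\beta,\rho,h$, all independent $k_1,k_2$ and every irrational $\tau>0$, Theorem \ref{thmC} gives a continuum of waves with momentum parallel to $k_1+\tau k_2$. Each of its non-flat members is genuinely three-dimensional. Along it the slope or the fluid velocity is unbounded, or the interface approaches a wall.
\end{itemize}

Several ideas come from earlier work. The use of the momentum to force three-dimensionality is that of \cite{CN,BBM}. The continuation argument follows Rabinowitz \cite{Ra}. Bounded continua are excluded by showing that equivariant bifurcation indices cannot cancel, as Rybicki \cite{Ry} and Stefaniak \cite{St} did for semilinear elliptic problems. The combinatorial step in section \ref{local} uses a classical property of the Farey graph.

\section{Variational formulation of the travelling wave problem}\label{form}
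The phases $(k_1\cdot\bx,k_2\cdot\bx)$ identify functions with lattice $\Lambda$ with functions on $\T^2=\R^2/2\pi\Z^2$. We write $H^s=H^s(\T^2)$, and $\langle f\rangle$ for the mean of $f$. The group $G=\T^2$ acts by translations. A profile is genuinely three-dimensional exactly when its stabilizer is finite, that is, when its Fourier support contains two independent vectors. Let
\[
\mathcal U=\{\eta\in H^4:-h<\eta<1\}.
\]

For $\eta\in\mathcal U$ flatten the layers by $y=(Y-1)/(\eta-1)$ and $y=(Y+h)/(\eta+h)$. Then \eqref{e1}--\eqref{e3} become elliptic conormal problems in divergence form on $\T^2\times(0,1)$. Their coefficients and data lie in $H^3(\T^2\times(0,1))$, an algebra embedded in $C^1$, and depend smoothly on $(\eta,c,k_1,k_2)$. The flattened potentials are therefore unique up to constants, belong to $H^4(\T^2\times(0,1))$ and depend smoothly on the same variables. In particular $\bq_j|_{Y=\eta}$ is a smooth function of these variables with values in $H^{5/2}$. The left side of \eqref{e4} thus defines a smooth $G$-equivariant map $F$ with values in $H^2$, and the problem becomes
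\[
F(\eta,c)=0,\qquad \eta\in\mathcal U.
\]

The kinetic energy and the momentum are
\begin{align*}
\mathcal T&=\frac12\Bigl\langle\rho\int_\eta^1(|\nabla\phi_1|^2+\phi_{1Y}^2)\,\dd Y+\int_{-h}^\eta(|\nabla\phi_2|^2+\phi_{2Y}^2)\,\dd Y\Bigr\rangle,\\
P&=\Bigl\langle\rho\int_\eta^1\nabla\phi_1\,\dd Y+\int_{-h}^\eta\nabla\phi_2\,\dd Y\Bigr\rangle=\bigl\langle(\rho\phi_1-\phi_2)|_{Y=\eta}\nabla\eta\bigr\rangle.
\end{align*}
Equations \eqref{e1}--\eqref{e3} say that $\phi_1,\phi_2$ minimize $\mathcal T-c\cdot P$ among periodic functions. Hence
\begin{equation}\label{cP}
c\cdot P=2\mathcal T.
\end{equation}
Define
\[
J(\eta,c)=\Bigl\langle\frac\alpha2\eta^2+\beta\bigl(\sqrt{1+|\nabla\eta|^2}-1\bigr)\Bigr\rangle+\mathcal T-c\cdot P.
\]
Since the potentials are minimizers, only the limits of integration contribute to the derivative of $\mathcal T-c\cdot P$ in $\eta$. This gives $\dd_\eta J[\eta,c]w=\langle F(\eta,c)w\rangle$. As $J$ is translation invariant,
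\begin{equation}\label{orth}
\langle F(\eta,c)\nabla\eta\rangle=0\qquad\text{for all }\eta\in\mathcal U.
\end{equation}

To first order in $\eta=\sum\eta_ke^{\ii k\cdot\bx}$ the potentials are
\begin{equation}\label{phi1}
\begin{aligned}
\phi_1^{(1)}&=\sum_{k\ne0}\ii(c\cdot k)\frac{\cosh(|k|(Y-1))}{|k|\sinh|k|}\eta_ke^{\ii k\cdot\bx},\\
\phi_2^{(1)}&=-\sum_{k\ne0}\ii(c\cdot k)\frac{\cosh(|k|(Y+h))}{|k|\sinh(h|k|)}\eta_ke^{\ii k\cdot\bx}.
\end{aligned}
\end{equation}
It follows that $\dd_\eta F[0,c]$ is the Fourier multiplier with symbol $D(0,c)=\alpha$ and
\begin{equation}\label{symbol}
D(k,c)=\frac{m(|k|)}{|k|^2}\bigl(\omega(|k|)^2-(c\cdot k)^2\bigr),\qquad k\ne0,
\end{equation}
and that
\begin{equation}\label{P2}
P(\eta,c)=\sum_{k\ne0}\frac{m(|k|)}{|k|^2}(c\cdot k)\,k\,|\eta_k|^2+\mathcal O(\norm{\eta}_{H^4}^3).
\end{equation}
We have $D(k,c)\sim\beta|k|^2$ as $|k|\to\infty$, uniformly for bounded $c$. So $\dd_\eta F[0,c]:H^4\to H^2$ is a Fredholm operator of index zero.

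The quantity that controls solutions in the large is
\begin{equation}\label{defN}
\cN(\eta,c)=\norm{\nabla\eta}_\infty+\sum_{j=1}^2\sup_{\Omega_j}|\bq_j|+\frac1{\min(1-\eta)}+\frac1{\min(h+\eta)}.
\end{equation}
It is continuous on $\mathcal U\times\R^2$.

\begin{lemma}\label{apriori}
Solutions of $F=0$ in $\mathcal U$ are smooth. For a fixed lattice and any $n$, the solutions with $\cN\le n$ form a compact subset of $\mathcal U\times\R^2$.
\end{lemma}
\begin{proof}
The mean of $\bq_2$ over the bottom is $(-c,0)$, so $|c|\le n$. Thus \eqref{e4} is a uniformly elliptic equation for $\eta$ in two variables, with bounded coefficients and bounded right side. By \cite[Theorem 12.4]{GT}, bounded solutions of such equations are bounded in $C^{1,\gamma}$ for some $\gamma>0$. The Schauder estimate for conormal problems \cite{L} then bounds $\bq_j$ in $C^{0,\gamma}$, and \eqref{e4} bounds $\eta$ in $C^{2,\gamma}$. Repeating the last two steps bounds every derivative of $\eta$.
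\end{proof}

\section{The dispersion relation}\label{spec}
Let $s(r)=\omega(r)/r$ be the phase speed. Then $s(0)^2=\alpha/(\rho+1/h)$, and $s(r)\to\infty$ as $r\to\infty$.

\begin{lemma}\label{shape}
We have $\omega'>0$. There is $r_*\ge0$ such that $s'<0$ on $(0,r_*)$, while $s'>0$ and $\omega''>0$ on $(r_*,\infty)$. The tangent line to $\omega$ at any $r_0>r_*$ lies below $\omega$ on all of $[0,\infty)$. Finally $r_*>0$ if
\begin{equation}\label{weak}
\frac\beta\alpha<\frac{\rho+h}{3(\rho+1/h)}.
\end{equation}
\end{lemma}
\begin{proof}
Write
\[
p=\frac{rs'}{s}=p_1-p_2,\qquad p_1=\frac{\beta r^2}{\alpha+\beta r^2}\in(0,1),\qquad p_2=\frac{rm'}{2m}.
\]
The expansion $r\coth r=1+\sum_{n\ge1}2r^2/(r^2+\pi^2n^2)$ shows that $m$, as a function of $r^2$, has positive first and negative second derivative. Moreover $(m/r)'<0$. Hence $0<p_2<\frac12$ and $rp_2'<2p_2(1-p_2)$. Since $rp_1'=2p_1(1-p_1)$, we get
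\[
rp'>2p(1-p_1-p_2).
\]
So $p'>0$ at every zero of $p$. As $p\to\frac12$ at infinity, this gives $r_*$. Next, $r\omega'/\omega=1+p>0$, and where $p>0$,
\[
\frac{r^2\omega''}{\omega}=p(1+p)+rp'>p(3-p_1-3p_2)>0.
\]
The tangent line $\ell$ at $r_0>r_*$ therefore lies below $\omega$ on $[r_*,\infty)$. Also $\ell(0)=-p(r_0)\omega(r_0)<0$ and $\ell(r_*)\le s(r_*)r_*$. Hence $\ell(r)\le s(r_*)r\le\omega(r)$ on $[0,r_*]$. The last assertion follows from $m(r)=\rho+1/h+(\rho+h)r^2/3+\mathcal O(r^4)$.
\end{proof}

If $k$ is resonant and $c\cdot k>0$, then by \eqref{symbol}
\begin{equation}\label{grad}
\nabla_kD(k,c)\ \text{ is a positive multiple of }\ \omega'(|k|)\frac{k}{|k|}-c.
\end{equation}
Since $D$ is even in $k$, every resonant $k$ satisfies
\begin{equation}\label{radial}
\sgn\bigl(k\cdot\nabla_kD(k,c)\bigr)=\sgn(|k|-r_*).
\end{equation}
Thus $|k|$ is a simple root of the dispersion relation in the direction of $k$ exactly when $|k|\ne r_*$.

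\begin{lemma}\label{parallelogram}
If $k,l\in\R^2$ are linearly independent, then $k$, $l$, $k+l$ and $k-l$ are not all resonant.
\end{lemma}
\begin{proof}
Suppose they are. After changing signs and names we have $c\cdot k>c\cdot l>0$, so that
\begin{equation}\label{pm}
\omega(|k\pm l|)=\omega(|k|)\pm\omega(|l|).
\end{equation}
In particular $|l|<|k|$ and $|k-l|<|k|$. If $|k|\le r_*$, then
\[
\omega(|l|)+\omega(|k-l|)>s(|k|)(|l|+|k-l|)>\omega(|k|),
\]
which contradicts \eqref{pm}. If $|k|>r_*$, the tangent line at $|k|$ gives
\[
\omega(|k+l|)+\omega(|k-l|)\ge2\omega(|k|)+\omega'(|k|)\bigl(|k+l|+|k-l|-2|k|\bigr)>2\omega(|k|),
\]
which also contradicts \eqref{pm}.
\end{proof}

For the rest of this section let $c=(1,0)$, and let $k_1,k_2$ be resonant. To vary the periods at fixed angles, define for small $\mu\in\R^2$ a linear map $A_\mu$ and functions $d_k$ by
\begin{equation}\label{dk}
A_\mu k_j=(1+\mu_j)k_j\quad(j=1,2),\qquad d_k(\mu)=D(A_\mu k,c)\quad(k\in\Lambda).
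\end{equation}
The next lemma will spare us any transversality assumption.

\begin{lemma}\label{isolated}
If $k,l\in\Lambda$ are resonant and linearly independent, then $\mu=0$ is an isolated zero of $(d_k,d_l)$.
\end{lemma}
\begin{proof}
Put $W(t)=\omega(\sqrt t)^2=t(\alpha+\beta t)/m(\sqrt t)$, so that resonant vectors $\xi=(\xi_1,\xi_2)$ satisfy $W(\xi\cdot\xi)=\xi_1^2$. The function $W$ is meromorphic on $\C$, analytic on $[0,\infty)$, and asymptotic to a positive multiple of $t^{3/2}$ as $t\to+\infty$. It has infinitely many poles, because $\rho\cot y+\cot(hy)$ vanishes between any two of its consecutive poles.

If the lemma fails, the analytic map $(d_k,d_l)$ vanishes on a nonconstant analytic arc. Suppose first that one of $k,l$ is parallel to $k_1$ or $k_2$, say $k\parallel k_1$. A line through the origin contains finitely many resonant vectors, so $\mu_1$ is constant on the arc. Then $A_\mu l$ traces a segment of resonant vectors. This is impossible, since $W(\xi\cdot\xi)-\xi_1^2$ is analytic on $\R^2$ and positive for large $\xi$.

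Otherwise there is a real matrix $R$ with $Rk=l$ which has eigenvectors $k_1,k_2$ and distinct nonzero eigenvalues. It commutes with $A_\mu$, so $\xi=A_\mu k$ and $R\xi$ are both resonant along the arc. A subarc can be parametrized by $t=\xi\cdot\xi$, and on it
\begin{equation}\label{cont}
\xi_1^2=W(t),\qquad \xi_2^2=t-W(t),\qquad W(R\xi\cdot R\xi)=(R\xi)_1^2.
\end{equation}
Extend the dot product bilinearly to $\C^2$. Then \eqref{cont} persists when $\xi(t)$ is continued along paths avoiding the zeros and poles of $W$ and $t-W$.

Near a pole $t_0$ of $W$, the vector $\xi$ is meromorphic in $\zeta=\sqrt{t-t_0}$, with $\xi_1\to\infty$ and $\xi_2/\xi_1\to\pm\ii$. If $R(1,\pm\ii)\cdot R(1,\pm\ii)\ne0$, then $R\xi\cdot R\xi$ has a pole at $\zeta=0$. The poles of $W(R\xi\cdot R\xi)$ then accumulate at $\zeta=0$, whereas $(R\xi)_1^2$ is meromorphic there. Hence $R(1,\pm\ii)\cdot R(1,\pm\ii)=0$, which means that $R$ is $\lambda>0$ times an orthogonal matrix. If its first row is $\lambda(\cos\varphi,\sin\varphi)$, then \eqref{cont} reads
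\[
W(\lambda^2t)=\lambda^2(\xi_1\cos\varphi+\xi_2\sin\varphi)^2.
\]
Continue to large real $t$, divide by $W(t)$ and let $t\to+\infty$. We obtain $\lambda^3=\lambda^2e^{\pm2\ii\varphi}$, so $\sin\varphi=0$ and $R$ is diagonal. One of its eigenvectors $k_1,k_2$ is then orthogonal to $c$, and cannot be resonant.
\end{proof}

\section{An index for equivariant vector fields}\label{index}
Let $G$ act orthogonally on a finite-dimensional Euclidean space $E$, and let $H_y$ be the orthogonal complement of the tangent space of the orbit through $y$. A smooth equivariant map $\cX:U\to E$, on an open invariant set $U\subset E$, is \emph{admissible} if $\cX(y)\in H_y$ for all $y$, its zero set is compact, and each zero $y$ has a finite stabilizer $G_y$. We use the Poincar\'e--Hopf index of the induced vector field on the quotient orbifold, which goes back to Satake \cite{Sa}. The statement below is the finite-dimensional, index zero case of the Euler class of Cieliebak, Mundet i Riera and Salamon \cite{CMS}, applied to the section $\cX$ of the bundle $H$.

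\begin{theorem}\label{thmind}
Each admissible map has a rational index $\ind(\cX,U)$ with the following properties.
\begin{itemize}
\item[I1.] If all zeros lie in disjoint open invariant sets $U_1,\dots,U_n\subset U$, then $\ind(\cX,U)=\sum_i\ind(\cX,U_i)$. If there are no zeros, the index is $0$.
\item[I2.] Let $\cX_t$ be a smooth family of admissible maps, defined on a relatively open invariant subset of $E\times[t_0,t_1]$, whose total zero set is compact. Then the index does not depend on $t$.
\item[I3.] If $\dd\cX[y]:H_y\to H_y$ is invertible at every zero, then
\[
\ind(\cX,U)=\sum_{\text{orbits }Gy\text{ of zeros}}\frac{\sgn\det(\dd\cX[y]|_{H_y})}{|G_y|}.
\]
\end{itemize}
\end{theorem}

All our applications reduce to one computation. For $k,l\in\Lambda$ define the integer
\[
[k,l]=|\det(k,l)|/|\det(k_1,k_2)|.
\]
Let $M\subset\Lambda\setminus\{0\}$ be a finite set of vectors, distinct up to sign. We identify $u\in\C^M$ with the function $\sum_{k\in M}2\operatorname{Re}(u_ke^{\ii k\cdot\bx})$. Let $B\subset\R^2$ be an open disc, on which $G$ acts trivially, and consider on $\C^M\times B$ the field
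\begin{equation}\label{model}
\cX(u,\mu)=\Bigl((d_k(\mu)u_k)_{k\in M},\ \sum_{k\in M}b_k(\mu)|u_k|^2-e\Bigr).
\end{equation}
Here $e\in\R^2\setminus\{0\}$, and for the moment $d_k:\bar B\to\R$ and $b_k:\bar B\to\R^2$ are any smooth functions. We assume that there is a subset $K\subset M$ such that
\begin{itemize}
\item for $k\notin K$, the function $d_k$ has no zero in $\bar B$;
\item for $k\in K$, the vector $b_k(\mu)$ is a positive multiple of a constant vector $\hat b_k$;
\item the vectors $\hat b_k$ lie in an open half-plane bounded by a line through $0$, and none is parallel to $e$.
\end{itemize}
An ordered pair $(k,l)\in K^2$ is \emph{active} if $\det(\hat b_k,\hat b_l)>0$ and $e$ is a linear combination of $\hat b_k,\hat b_l$ with positive coefficients.

\begin{lemma}\label{formula}
Suppose that for every active pair the vectors $k,l$ are independent and $(d_k,d_l)$ has no zero on $\partial B$. Then \eqref{model} is admissible and
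\[
\ind(\cX,\C^M\times B)=\sum_{(k,l)\text{ active}}\frac{\deg((d_k,d_l),B,0)}{[k,l]},
\]
where $\deg$ is the Brouwer degree. The same holds if we add a real coordinate $u_0$, on which $G$ acts trivially, and a corresponding component $\alpha u_0$ of $\cX$.
\end{lemma}
\begin{proof}
The field is equivariant and orthogonal to the orbits. At a zero in $\C^M\times\bar B$, the vector $u$ is supported in $K$, and it is bounded by the half-plane condition. Since $e$ lies in the cone generated by the $\hat b_k$ with $u_k\ne0$, there is an active pair with $u_ku_l\ne0$. Thus the stabilizer is finite, and $d_k(\mu)=d_l(\mu)=0$, so $\mu\notin\partial B$. This proves admissibility.

The same argument and I2 show that the index is unchanged when we subtract small constants from the $d_k$, $k\in K$. The degrees are also unchanged. By Sard's theorem we may therefore assume that no three of the $d_k$ have a common zero, and that all zeros of each pair are nondegenerate.

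Every zero of $\cX$ is now supported on one active pair. Given such a pair and a zero $\mu$ of $(d_k,d_l)$, the numbers $|u_k|,|u_l|>0$ are determined. The group acts transitively on the two phases, with a stabilizer of order $[k,l]$. The space $H_y$ is spanned by the directions of $|u_k|$, $|u_l|$, $\mu$ and the remaining $u_j$. Each remaining complex coordinate contributes a factor $d_j(\mu)^2>0$ to the determinant, and $u_0$ contributes $\alpha$. The other four directions give the matrix
\[
\begin{pmatrix}0&\operatorname{diag}(|u_k|,|u_l|)\,\partial_\mu(d_k,d_l)\\ (2|u_k|b_k,\ 2|u_l|b_l)&*\end{pmatrix}
\]
with $2\times2$ blocks. Its determinant has the sign of $\det\partial_\mu(d_k,d_l)$, and I3 completes the proof.
\end{proof}

\section{Doubly periodic waves with prescribed velocity}\label{local}
Let $c=(1,0)$, and let $k_1,k_2$ be resonant with $\kappa_0,\nu_0\ne r_*$. Let $K$ be the finite set of resonant vectors in $\Lambda$, taken up to sign. We use the functions $d_k$ from \eqref{dk} and write $\partial_j=\partial/\partial\mu_j$. For $j=1,2$, the function $d_{k_j}$ depends only on $\mu_j$, and by \eqref{radial}
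\[
\sigma_j:=\sgn\partial_jd_{k_j}(0)=\sgn(|k_j|-r_*)\ne0.
\]
By Lemma \ref{parallelogram}, at most one of $k_1+k_2$ and $k_1-k_2$ is resonant. If one is, we call it $k_3$. The pair $k_1,k_2$ is \emph{exceptional} if $k_3$ exists and
\begin{equation}\label{exc}
\sigma_1\partial_1d_{k_3}(0)\le0,\qquad\sigma_2\partial_2d_{k_3}(0)\le0.
\end{equation}
In subsections \ref{split} and \ref{LS} we assume that the pair is not exceptional.

\subsection{Splitting the resonant vectors}\label{split}
For independent $k,l\in K$, let $\iota(k,l)$ be the Brouwer degree of $(d_k,d_l)$ on a small disc about $0$. It is defined by Lemma \ref{isolated}.

\begin{lemma}\label{partition}
There is a partition $K=K_1\cup K_2$, with $k_1\in K_1$ and $k_2\in K_2$, such that no vector in $K_1$ is parallel to a vector in $K_2$ and
\begin{equation}\label{nonzero}
\sum_{(k,l)\in K_1\times K_2,\ [k,l]=1}\iota(k,l)\ne0.
\end{equation}
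\end{lemma}
\begin{proof}
Make $K$ a graph by joining $k$ and $l$ when $[k,l]=1$. Only primitive vectors of $\Lambda$ have edges.

We first show that if $\{k,l\}$ is an edge, then any other simple path from $k$ to $l$ passes through $k+l$ or $k-l$. Use coordinates $(n_1,n_2)$ in the basis $k,l$. The interior vertices of the path have $n_1n_2\ne0$. Two vectors for which this product has opposite signs have a determinant of modulus at least $2$, so the sign is constant along the interior of the path. After changing signs, all vertices have $n_1,n_2\ge0$. If none is $(1,1)$, some edge of the path joins a vertex with $n_1>n_2$ to a vertex with $n_1'<n_2'$. Then
\[
1=n_1n_2'-n_2n_1'\ge(n_2+1)(n_1'+1)-n_2n_1'=n_2+n_1'+1.
\]
So $n_2=n_1'=0$ and this edge is $\{k,l\}$ itself, a contradiction.

If $k_3$ does not exist, delete the edge $\{k_1,k_2\}$. By the previous paragraph, $k_1$ and $k_2$ then lie in different components. If $k_3$ exists, delete the three edges between $k_1,k_2,k_3$. These vertices then lie in three different components. Indeed, a shortest remaining path joining two of them, say $k$ and $l$, would avoid the third, which is one of $k\pm l$. It would therefore pass through the other one of $k\pm l$, contrary to Lemma \ref{parallelogram}.

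For $j=1,2$, let $C_j$ consist of the vectors in $K$ that are parallel to a vertex in the component of $k_j$. A vector of $C_j$ outside that component is not primitive. So the only edges of the original graph that leave $C_j$ are the deleted edges at $k_j$. There are three cases.
\begin{itemize}
\item If $k_3$ does not exist, take $K_1=C_1$. The sum \eqref{nonzero} is $\iota(k_1,k_2)=\sigma_1\sigma_2$.
\item If $\sigma_2\partial_2d_{k_3}(0)>0$, take $K_1=C_1$. The sum is $\iota(k_1,k_2)+\iota(k_1,k_3)=2\sigma_1\sigma_2$.
\item If $\sigma_1\partial_1d_{k_3}(0)>0$, take $K_2=C_2$. The sum is $\iota(k_1,k_2)+\iota(k_3,k_2)=2\sigma_1\sigma_2$.
\end{itemize}
In each case the other part of the partition is the complement.
\end{proof}

\subsection{Lyapunov-Schmidt reduction}\label{LS}
Write $F^\mu(\eta)$ and $J^\mu(\eta)$ for $F$ and $J$ on the lattice $A_\mu\Lambda$, and keep labelling the Fourier modes by $k\in\Lambda$. The kernel of $\dd F^0[0]$ is $\C^K$. Let $\Pi$ be the orthogonal projection onto it. By the implicit function theorem, the equation $(I-\Pi)F^\mu(u+w)=0$ has a unique small solution $w(u,\mu)\in(I-\Pi)H^4$ for small $u\in\C^K$ and $\mu$. The map $w$ is smooth and equivariant. Since $\dd F^\mu[0]$ is a Fourier multiplier, $w=\mathcal O(|u|^2)$ uniformly in $\mu$. It remains to solve
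\begin{equation}\label{red}
\Pi F^\mu(u+w(u,\mu))=(d_k(\mu)u_k)_{k\in K}+Q(u,\mu)=0,\qquad|Q(u,\mu)|\le C|u|^2.
\end{equation}
The left side is the gradient of the invariant function
\begin{equation}\label{redf}
f(u,\mu)=J^\mu(u+w(u,\mu)).
\end{equation}
It is therefore orthogonal to the orbits, and so is $Q$.

Let $B$ be a disc about $0$ so small that, for all $(k,l)\in K_1\times K_2$, the only zero of $(d_k,d_l)$ in $\bar B$ is $0$. Then there is $\delta_0>0$ such that $\max(|d_k|,|d_l|)\ge\delta_0$ on $\partial B$ for all these pairs. Consequently, at each point of $\partial B$ we have $|d_k|\ge\delta_0$ either for all $k\in K_1$ or for all $k\in K_2$.

Let $a_1,a_2>0$ satisfy
\begin{equation}\label{amp}
a_1^2+a_2^2\le\epsilon\min(a_1,a_2),
\end{equation}
which implies $a_1^2+a_2^2\le\epsilon^2$. For $0\le t\le1$ define
\[
\cX_t(u,\mu)=\Bigl((d_k(\mu)u_k)_{k\in K}+tQ(u,\mu),\ \sum_{k\in K_1}|u_k|^2-a_1^2,\ \sum_{k\in K_2}|u_k|^2-a_2^2\Bigr).
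\]
A zero with $\mu\in\partial B$ would give $\delta_0\min(a_1,a_2)\le C(a_1^2+a_2^2)$, which is false for small $\epsilon$. Every zero has nonzero coordinates in both $K_1$ and $K_2$, so its stabilizer is finite. Thus I2 applies to $\cX_t$. The field $\cX_0$ has the form \eqref{model}, with $b_k=(1,0)$ on $K_1$, $b_k=(0,1)$ on $K_2$ and $e=(a_1^2,a_2^2)$. Its set of active pairs is $K_1\times K_2$.

The index of $\cX_0$ may vanish, so we also use sublattices. Let $\mathcal L$ be the finite set of lattices $\Z k+\Z l$ with $(k,l)\in K_1\times K_2$. For $\Gamma\in\mathcal L$, let $S(\Gamma)$ be the sum of $\iota(k,l)/[k,l]$ over the pairs in $K_1\times K_2$ that generate $\Gamma$. The space $\C^{K\cap\Gamma}$ is the fixed space of the group of translations that fix $e^{\ii k\cdot\bx}$ for all $k\in\Gamma$. By equivariance, the homotopy $\cX_t$ restricts to it. By I2 and Lemma \ref{formula}, the index of the restriction of $\cX_1$ is
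\[
\sum_{\Gamma'\in\mathcal L,\ \Gamma'\subset\Gamma}S(\Gamma').
\]
If $\cX_1$ had no zero, all these sums would vanish. Induction with respect to inclusion would then give $S(\Gamma)=0$ for every $\Gamma\in\mathcal L$. But $S(\Lambda)$ is the sum \eqref{nonzero}. Hence $\cX_1$ has a zero, and this zero solves \eqref{red}.

\subsection{The range \eqref{range}}
Suppose that $\sin(\theta_1-\theta_2)\ne0$ and that \eqref{range} holds, that is, $s(0)<|\cos\theta_j|$ for $j=1,2$. By Lemma \ref{shape}, each equation $s(r)=|\cos\theta_j|$ has exactly one root, and that root exceeds $r_*$. These roots are $\kappa_0$ and $\nu_0$, and $\sigma_1=\sigma_2=1$. We show that the pair is not exceptional. Changing the signs of $k_1,k_2$ does not affect this property, so let $c\cdot k_j>0$, and suppose that $k_3$ exists.

If $|k_3|>r_*$, then \eqref{radial} gives
\[
\partial_1d_{k_3}(0)+\partial_2d_{k_3}(0)=k_3\cdot\nabla_kD(k_3,c)>0,
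\]
and \eqref{exc} fails. This covers $k_3=k_1+k_2$, since then $\omega(|k_3|)>\omega(|k_1|)$.

If $|k_3|\le r_*$, we may interchange $k_1$ and $k_2$ so that $k_3=k_1-k_2$ and $c\cdot k_3>0$. Lemma \ref{shape} gives $0<\omega'(|k_3|)\le s(|k_3|)\le s(0)$. By \eqref{grad}, the number $\partial_2d_{k_3}(0)=-k_2\cdot\nabla_kD(k_3,c)$ is a positive multiple of
\[
c\cdot k_2-\omega'(|k_3|)\frac{k_2\cdot k_3}{|k_3|}\ge|k_2|\bigl(s(|k_2|)-s(0)\bigr)>0.
\]
Again \eqref{exc} fails. We have proved the following theorem.

\begin{theorem}\label{thmA}
Let $\alpha,\beta,h>0$, $0<\rho<1$ and $c=(1,0)$. Let $k_1,k_2$ be independent resonant vectors with $\kappa_0,\nu_0\ne r_*$, and suppose that the pair is not exceptional. Then there is a partition $K=K_1\cup K_2$, with $k_j\in K_j$, that has the following property.

For every $\delta>0$ there is $\epsilon>0$ such that, whenever $a_1,a_2>0$ satisfy \eqref{amp}, equations \eqref{e1}--\eqref{e4} have a smooth, genuinely three-dimensional solution
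\[
\eta=\sum_{k\in K}2\operatorname{Re}\bigl(u_ke^{\ii A_\mu k\cdot\bx}\bigr)+\mathcal O(a_1^2+a_2^2),\qquad\sum_{k\in K_j}|u_k|^2=a_j^2\quad(j=1,2),
\]
with $|\mu|<\delta$. It has period $2\pi/((1+\mu_1)\kappa_0)$ in $x$ and period $2\pi/((1+\mu_2)\nu_0)$ in $z$.

If $\sin(\theta_1-\theta_2)\ne0$ and \eqref{range} holds, then $\kappa_0,\nu_0$ exist, are unique and satisfy the hypotheses, whatever other resonant vectors $\Lambda$ contains.
\end{theorem}

\begin{remark}
Resonances do occur under \eqref{range}. Choose $r$ with $s(r)>s(0)$. Then $\omega(2r)>2\omega(r)$, so $\omega(2r\cos\theta)=2\omega(r)$ for some $\theta\in(0,\pi/2)$. Multiply $\alpha$ and $\beta$ by a common factor so that $s(r)=\cos\theta$. Then \eqref{range} holds with $\theta_1=-\theta_2=\theta$, and $k_1$, $k_2$, $k_1+k_2$ are all resonant.
\end{remark}

\begin{remark}
Condition \eqref{amp} admits every positive ratio $a_1/a_2$ at small amplitude. In the nonresonant case the family in \cite{N} is smooth and extends to $a_1a_2=0$. We do not assert this in the resonant case, nor that the periods are minimal.
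\end{remark}

\section{An exceptional triad}\label{triad}
We now show that the exceptional case cannot be removed from Theorem \ref{thmA}. Let $h\le1$ and let $\beta/\alpha$ satisfy \eqref{weak}, so that $r_*>0$. On $[r_*/2,r_*]$ the function $s(2a)-s(a)$ increases strictly from a negative to a positive value. Let $a_0$ be its zero. For $a$ slightly larger than $a_0$ define $r$ and $\theta\in(0,\pi/2)$ by
\[
2\omega(r)=\omega(2a),\qquad r\cos\theta=a.
\]
Then $a<r<r_*<2a$, and $(r,\theta)\to(a_0,0)$ as $a\to a_0$. Multiplying $\alpha$ and $\beta$ by a common factor changes none of these numbers. We choose the factor so that $s(2a)=1$. For $c=(1,0)$ the vectors
\[
k_1=r(\cos\theta,\sin\theta),\qquad k_2=r(\cos\theta,-\sin\theta),\qquad k_3=k_1+k_2=(2a,0)
\]
are then resonant.

Up to sign there are no others in $\Lambda$. A resonant $k\in\Lambda$ with $c\cdot k>0$ has first component $na$ for an integer $n\ge1$, and $\omega(|k|)=na$. If $n=1$, then $|k|=r$, so $k$ is $k_1$ or $k_2$. If $n=2$, then $k=k_3$. If $n\ge3$, then $s(|k|)>1$, so $\omega(|k|)>|k|\ge na$, which is impossible.

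Abbreviate $d_j=d_{k_j}$ and $u_j=u_{k_j}$. By \eqref{grad} and \eqref{radial}, the gradients of $d_1,d_2,d_3$ at $\mu=0$ have the sign patterns
\begin{equation}\label{signs}
(-,0),\qquad(0,-),\qquad(+,+).
\end{equation}
In particular the pair $k_1,k_2$ is exceptional.

Next we compute the cubic part of $J$. The potentials minimize $\mathcal T-c\cdot P$, and for a small trigonometric polynomial $\eta$ they differ from \eqref{phi1} at second order. Replacing them by \eqref{phi1} therefore changes $J$ only at fourth order. Expanding about $Y=0$, where $\phi^{(1)}_{jY}=-c\cdot\nabla\eta$, gives the cubic part
\[
J_3(\eta)=\frac12\Bigl\langle\eta\bigl(|\nabla\phi_2^{(1)}|^2-(c\cdot\nabla\eta)^2\bigr)-\rho\eta\bigl(|\nabla\phi_1^{(1)}|^2-(c\cdot\nabla\eta)^2\bigr)\Bigr\rangle\Big|_{Y=0}.
\]
For $\eta=\sum_{j=1}^3y_j\cos(k_j\cdot\bx)$ this equals $\frac14a^2\bigl(\chi(h)-\rho\chi(1)\bigr)y_1y_2y_3$, where
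\[
\chi(t)=\coth^2(tr)\cos2\theta+4\coth(tr)\coth(2ta)\cos\theta-3.
\]
As $a\to a_0$ we have $\chi(t)\to3\coth^2(ta_0)-1$, which is positive and decreasing in $t$. Since $h\le1$ and $\rho<1$, we can fix $a$ so that $\chi(h)-\rho\chi(1)>0$.

The reduction to \eqref{redf} does not depend on the signs in \eqref{exc}. So all small solutions correspond to critical points of $f(\cdot,\mu)$ on $\C^3$. The cubic part of $f(\cdot,0)$ is the restriction of $J_3$. The invariant polynomials on $\C^3$ are generated by the $|u_j|^2$ and the real and imaginary parts of $u_1u_2\bar u_3$. By Schwarz's theorem \cite{Sc}, the smooth invariant function $f$ is a smooth function of these generators and $\mu$. Its critical points therefore satisfy
\begin{equation}\label{three}
\lambda_1u_1+\gamma\bar u_2u_3=0,\qquad\lambda_2u_2+\gamma\bar u_1u_3=0,\qquad\lambda_3u_3+\bar\gamma u_1u_2=0.
\end{equation}
Here the functions $\lambda_j=d_j(\mu)+\mathcal O(|u|^2)$ are real. The function $\gamma(u,\mu)$ is continuous, and $\gamma(0,0)\ne0$ by the computation of $J_3$.

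Suppose that $(u,\mu)$ is a small solution in which two of the $u_j$ are nonzero. By \eqref{three} all three are nonzero, and
\[
\lambda_1|u_1|^2=\lambda_2|u_2|^2=\lambda_3|u_3|^2=\pm|\gamma u_1u_2u_3|.
\]
Thus the $\lambda_j$ have a common sign, and
\begin{equation}\label{prod}
|\gamma|^2|u|^2=\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1.
\end{equation}
By \eqref{signs}, for small $\mu$ we have $\max_jd_j(\mu)\ge|\mu|/C$ and $\min_jd_j(\mu)\le-|\mu|/C$. The common sign of the $\lambda_j$ therefore forces $\mu=\mathcal O(|u|^2)$, and hence $\lambda_j=\mathcal O(|u|^2)$. Now \eqref{prod} gives $|u|^2=\mathcal O(|u|^4)$, which is false for small $u\ne0$.

So at most one $u_j$ is nonzero. Then $u$ is fixed by a circle of translations, and so is $u+w(u,\mu)$. This proves the following result.

\begin{theorem}\label{thmB}
Let $0<\rho<1$ and $0<h\le1$, and prescribe a ratio $\beta/\alpha$ satisfying \eqref{weak}. There are $\alpha,\beta$ with this ratio, independent vectors $k_1,k_2$ that are resonant for $c=(1,0)$ and have $\kappa_0=\nu_0\ne r_*$, and a number $\delta>0$, with the following property. No solution of \eqref{e1}--\eqref{e4} with $c=(1,0)$, lattice $A_\mu\Lambda$, $|\mu|<\delta$ and $\norm{\eta}_{H^4}<\delta$ is genuinely three-dimensional.
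\end{theorem}

\section{Global bifurcation}\label{global}
Now let $k_1,k_2$ be any two independent vectors. We fix the lattice $\Lambda$ and let $c$ vary. Let $c_0$ be the unique velocity with
\[
c_0\cdot k_j=\omega(|k_j|),\qquad j=1,2.
\]
For the pairs in sections \ref{local} and \ref{triad}, with signs chosen so that their first components are positive, $c_0=(1,0)$. Fix an irrational number $\tau>0$ and put $e=k_1+\tau k_2$. This vector is not parallel to any nonzero vector of $\Lambda$.

\subsection{Waves with momentum in a fixed direction}
We look for waves $\eta=\varepsilon v$ with momentum $\varepsilon^2e$. The maps
\[
\cF(v,c,\varepsilon)=\varepsilon^{-1}F(\varepsilon v,c),\qquad\cP(v,c,\varepsilon)=\varepsilon^{-2}P(\varepsilon v,c)
\]
extend smoothly across $\varepsilon=0$. There they equal $\dd_\eta F[0,c]v$ and the quadratic term in \eqref{P2}. Let
\[
\cS=\{(v,c,\varepsilon)\in H^4\times\R^2\times[0,\infty):\ \varepsilon v\in\mathcal U,\ \cF=0,\ \cP=e\}.
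\]
If $v$ depends only on $k\cdot\bx$ for some $k\in\Lambda\setminus\{0\}$, the second formula for $P$ in section \ref{form} shows that $\cP$ is a multiple of $k$. Hence $v$ is genuinely three-dimensional at every point of $\cS$.

Let $K(c)=\{k\in\Lambda\setminus\{0\}:c\cdot k=\omega(|k|)\}$ and $b_k(c)=2m(|k|)|k|^{-2}(c\cdot k)k$. The part of $\cS$ with $\varepsilon=0$ is the union of the sets
\[
\cZ(c)=\Bigl\{(v,c,0):v\in\C^{K(c)},\ \sum_{k\in K(c)}b_k(c)|v_k|^2=e\Bigr\}.
\]
Each $\cZ(c)$ is compact and connected, since the numbers $|v_k|^2$ range over a compact convex set and the phases are free. The set $\cZ(c_0)$ is nonempty. If $\cZ(c)\ne\emptyset$, then $K(c)$ contains two independent vectors, and these determine $c$. Since $K(c)$ is bounded for bounded $c$, only finitely many $c$ in a bounded set have $\cZ(c)\ne\emptyset$.

\begin{lemma}\label{proper}
For each $n$, the set of points of $\cS$ with $\cN(\varepsilon v,c)\le n$ is compact. In particular $\cS$ is locally compact.
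\end{lemma}
\begin{proof}
Let $(v_i,c_i,\varepsilon_i)$ be a sequence in this set. By Lemma \ref{apriori} we may assume that $(\varepsilon_iv_i,c_i)$ converges to a solution $(\eta,c)$. Since $\varepsilon_i^2e=P(\varepsilon_iv_i,c_i)$, the numbers $\varepsilon_i$ converge. If their limit is positive, the $v_i$ converge as well.

Suppose that $\varepsilon_i\to0$. Then $P(\eta,c)=0$, so by \eqref{cP} the potentials are constant. Multiplying \eqref{e4} by $\eta$ and integrating gives $\eta=0$. Put $t_i=\norm{v_i}_{H^4}>0$ and $\hat v_i=v_i/t_i$. Then $\varepsilon_it_i\to0$ and
\[
\cF(\hat v_i,c_i,\varepsilon_it_i)=0,\qquad\cP(\hat v_i,c_i,\varepsilon_it_i)=t_i^{-2}e.
\]
The first equation gives $\dd_\eta F[0,c]\hat v_i\to0$ in $H^2$. As this operator is Fredholm, a subsequence of $\hat v_i$ converges to a unit vector $\hat v$ in its kernel. By \eqref{P2}, $c\cdot\cP(\hat v,c,0)>0$. The second equation now shows that $t_i$ has a finite positive limit, so the $v_i$ converge.
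\end{proof}

Let $\cS_0$ be the connected component of $\cS$ that contains $\cZ(c_0)$. We shall prove that $\cN$ is unbounded on $\cS_0$. Suppose that it is bounded, so that $\cS_0$ is compact. A compact component of a locally compact Hausdorff space is contained in a compact open subset. Let $S\subset\cS$ be such a subset. It is a union of components of $\cS$. It is therefore $G$-invariant, and
\begin{equation}\label{bottom}
S\cap\{\varepsilon=0\}=\cZ(c_0)\cup\dots\cup\cZ(c_q)
\end{equation}
for distinct velocities $c_0,\dots,c_q$ with $\cZ(c_i)\ne\emptyset$.

\subsection{Reduction to finite dimensions}
Let $\Pi_N$ be the projection onto the Fourier modes with $|k|\le N$, and let $\Pi_N^\perp=I-\Pi_N$. At a point of $S$,
\[
L:=\dd_v\cF=\dd_\eta F[\varepsilon v,c]=-g^{ij}\partial_i\partial_j+L_1+L_2,
\]
where now $\partial_i$ are the horizontal derivatives. The matrix $g\in H^3$ is positive definite, and $L_1:H^3\to H^2$ and $L_2:H^4\to H^{5/2}$ are bounded. All these bounds are uniform on $S$.

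Let $w=\Pi_N^\perp w\in H^4$, and write $\Delta=\nabla^2$. Commuting $\Delta$ with $g^{ij}$ and integrating by parts twice gives
\[
\bigl\langle\Delta(g^{ij}\partial_i\partial_jw)\,\Delta^2w\bigr\rangle\ge C^{-1}\norm{w}_{H^4}^2-C\norm{w}_{H^3}\norm{w}_{H^4}.
\]
Moreover $\norm{w}_{H^3}\le CN^{-1}\norm{w}_{H^4}$ and $\norm{\Pi_N^\perp L_2w}_{H^2}\le CN^{-1/2}\norm{w}_{H^4}$. Since $\Delta^2w$ lies in the range of $\Pi_N^\perp$, we obtain for large $N$
\begin{equation}\label{coercive}
\norm{w}_{H^4}\le C\norm{\Pi_N^\perp Lw}_{H^2},
\end{equation}
with $C$ independent of $N$ and of the point of $S$. The same estimate holds for $tL-(1-t)\Delta$ with $0\le t\le1$. By the method of continuity, $\Pi_N^\perp L:\Pi_N^\perp H^4\to\Pi_N^\perp H^2$ is an isomorphism. Hence
\[
\Psi(v,c,\varepsilon)=\bigl(\Pi_Nv,\ \Pi_N^\perp\cF(v,c,\varepsilon),\ c,\ \varepsilon\bigr)
\]
is a local diffeomorphism at every point of $S$.

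For large $N$ it is also injective on $S$. Indeed, suppose that $(v,c,\varepsilon)$ and $(v+w,c,\varepsilon)$ lie in $S$ and $\Pi_Nw=0$. By compactness, $\norm{w}_{H^4}$ tends to zero as $N\to\infty$, uniformly over such pairs. Taylor's formula gives $\norm{Lw}_{H^2}\le C\norm{w}_{H^4}^2$, and \eqref{coercive} forces $w=0$.

Fix such an $N$, so large that also $D(k,c)>0$ whenever $|k|>N$ and $c$ is within distance $1$ of a velocity occurring in $S$. A local diffeomorphism that is injective on a compact set is injective near that set. Thus $\Psi$ is a diffeomorphism on the invariant set $O=\{\operatorname{dist}(\cdot,S)<\delta\}$ for some $\delta<1$, and we may assume that $O\cap\cS=S$. On the open set
\[
U=\{(u,c,\varepsilon):(u,0,c,\varepsilon)\in\Psi(O)\}
\]
let $v(u,c,\varepsilon)$ be the first component of $\Psi^{-1}(u,0,c,\varepsilon)$, and define
\[
\cX_\varepsilon(u,c)=\bigl(\Pi_N\cF(v,c,\varepsilon),\ \cP(v,c,\varepsilon)-e\bigr),\qquad v=v(u,c,\varepsilon).
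\]
These are smooth equivariant fields on open subsets of $\Pi_NH^4\times\R^2$. They are orthogonal to the orbits, by \eqref{orth} and because $\Pi_N^\perp\cF=0$. Their zeros with $\varepsilon\ge0$ correspond exactly to the points of the compact set $S$. At these zeros the stabilizer of $u$ equals that of $v$, and so is finite. There are no zeros for large $\varepsilon$. By I1 and I2,
\begin{equation}\label{zero}
\ind(\cX_0,U\cap\{\varepsilon=0\})=0.
\end{equation}

\subsection{The sign of the index}
At $\varepsilon=0$ we have $v=u$, by the choice of $N$. So $\cX_0$ is the restriction of a field of the form \eqref{model}, with $\mu=c$, $d_k(c)=D(k,c)$ and the additional component $\alpha u_0$. Its zero set is given by \eqref{bottom}.

Choose disjoint small discs $B_i$ about the $c_i$, and apply Lemma \ref{formula} with $K=K(c_i)$. On $\bar B_i$, for $k\in K(c_i)$, the vector $b_k(c)$ is a positive multiple of $k$, and $d_k(c)$ is a positive multiple of $\omega(|k|)-c\cdot k$. These vectors $k$ lie in the half-plane $c_i\cdot k>0$, and none is parallel to $e$. An active pair has $\det(k,l)>0$. For such a pair, $c_i$ is the only zero of $(d_k,d_l)$ in $\bar B_i$, and its degree is
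\[
\sgn\det(-k,-l)=1.
\]
There is at least one active pair at each $c_i$, because $\cZ(c_i)\ne\emptyset$. By I1,
\[
\ind(\cX_0,U\cap\{\varepsilon=0\})=\sum_{i=0}^q\ \sum_{(k,l)\text{ active at }c_i}\frac1{[k,l]}>0.
\]
This contradicts \eqref{zero}. Hence $\cN$ is unbounded on $\cS_0$.

Let $\mathcal C_\tau$ be the image of $\cS_0$ under $(v,c,\varepsilon)\mapsto(\varepsilon v,c)$. It is connected and has more than one point. Only finitely many of its points with $\eta=0$ lie in any bounded set, so each of them is a limit of points with $\eta\ne0$. We arrive at the following theorem.

\begin{theorem}\label{thmC}
Let $\alpha,\beta,h>0$ and $0<\rho<1$. Let $k_1,k_2$ be any linearly independent vectors, and define $c_0$ by $c_0\cdot k_j=\omega(|k_j|)$. For every irrational $\tau>0$ there is a connected set $\mathcal C_\tau\subset\mathcal U\times\R^2$ of smooth solutions $(\eta,c)$ of \eqref{e1}--\eqref{e4}, with lattice $\Z k_1+\Z k_2$, such that:
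\begin{enumerate}
\item $(0,c_0)\in\mathcal C_\tau$, and any bounded set contains only finitely many points of $\mathcal C_\tau$ with $\eta=0$.
\item Every point of $\mathcal C_\tau$ with $\eta\ne0$ is a genuinely three-dimensional wave, and its momentum is a positive multiple of $k_1+\tau k_2$.
\item There is a sequence of such waves in $\mathcal C_\tau$ along which
\[
\norm{\nabla\eta}_\infty\to\infty,\qquad\text{or}\qquad\max_j\sup_{\Omega_j}|\bq_j|\to\infty,\qquad\text{or}\qquad\min_{\bx}\min(1-\eta,h+\eta)\to0.
\]
\end{enumerate}
In particular, continua with different values of $\tau$ meet only at flat states.
\end{theorem}

\begin{remark}
If $\mathcal C_\tau$ stays away from the walls, the Schauder estimate used in Lemma \ref{apriori} shows that it is unbounded in $C^{1,\gamma}\times\R^2$ for every $\gamma\in(0,1)$. These are the alternatives of \cite{HTW} without the closed loop. We do not determine which alternative in item 3 occurs. In particular we do not exclude that $|c|\to\infty$, or that $\mathcal C_\tau$ passes through further flat states.
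\end{remark}

\begin{remark}
Theorem \ref{thmC} also holds for irrotational surface waves. One sets $\rho=0$ and discards the upper fluid and the lid. The only change in the proof is in Lemma \ref{apriori}, where the upper bound for $\eta$ now follows from the slope bound and the mean of \eqref{e4}.
\end{remark}

\end{document}
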